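\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\uu}{\mathbf u}
\newcommand{\hh}{\mathbf h}
\newcommand{\bA}{\mathbb A}
\newcommand{\bH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\XX}{\mathfrak X}
\newcommand{\ks}{s^{(k)}}
\newcommand{\ncs}{\mathfrak s^{(k)}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Near-rectangular non-commutative $k$-Schur functions]{A short proof of the expansion of near-rectangular non-commutative $k$-Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the Cauchy--Binet formula in the affine nilHecke ring to give a short proof of the Berg--Saliola--Serrano expansion of the non-commutative $k$-Schur function of a $k$-rectangle with a strip removed. The proof needs neither strong strips nor the expansion for the full rectangle, which it recovers.
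\end{abstract}

\maketitle

\section{Introduction}

Lapointe, Lascoux and Morse \cite{LLM03} introduced the $k$-Schur functions $\ks_\nu$ in their work on Macdonald positivity, and Lam \cite{Lam08} showed that they represent the Schubert classes in the homology of the affine Grassmannian. Their structure constants, the $k$-Littlewood--Richardson coefficients, can be studied in the affine nilCoxeter algebra $\bA$. Each $\ks_\nu$ has a non-commutative version $\ncs_\nu\in\bA$, and the structure constants are among the coefficients of $\ncs_\nu$ in the standard basis \cite{Lam06}.

Explicit expansions are known for shapes close to a $k$-rectangle $R=(c^{k+1-c})$. Berg, Bergeron, Thomas and Zabrocki \cite{BBTZ11} treated $R$ itself. Berg, Saliola and Serrano removed one cell in \cite{BSS11}, and then any number of cells from the last row in \cite[Theorem 5.4]{BSS12b}. The proof of this last theorem has three parts. It starts from the expansion for $R$. It applies the Pieri operators of \cite{BSS12a}, which are defined by the strong strips of \cite{LLMS10}. Finally, it matches strong strips with sets of cells, by means of bounce paths and a case analysis.

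The purpose of this note is to prove the same theorem without any of these three parts. When $R$ has one row, the theorem only restates the definition of the elements $\hh_m=\ncs_{(m)}$. In general its left side is a Jacobi--Trudi determinant in the $\hh_m$, and we show that its right side is the same determinant. In Section \ref{sec:central} we write down central elements of the affine nilHecke ring, for which the determinantal identity is the Cauchy--Binet formula. In Section \ref{sec:cells} we set the polynomial variables to zero, and the sets of cells appear one column at a time. Section \ref{sec:exp} contains the main result, Theorem \ref{thm:main}, and its analogue for the last column.

From the theory of $k$-Schur functions we use only that the $\hh_m$ commute and that $\ks_\nu=s_\nu$ for $\nu\subseteq R$.

\subsection{Acknowledgements}
The two expansions in Section \ref{sec:exp}, and the conditions (C1) and (C2) in them, are due to Berg, Saliola and Serrano. The nilHecke ring is due to Kostant and Kumar \cite{KK86}. Obtaining $k$-Schur functions by specializing combinations of translations is the idea of Peterson and Lam \cite{Lam08}. Lam and Shimozono \cite{LS11} work in the extended ring, following Chaput, Manivel and Perrin, and give determinantal formulas for the equivariant classes of small shapes. Lee \cite{Lee14} interpreted the Pieri operators in the nilHecke ring. The elements $Z_r(f)$ below are known elsewhere as dressed minuscule monopole operators \cite[Proposition 6.6]{BFN16}. The proof of Proposition \ref{prop:Z} adapts the usual dual basis argument for Frobenius extensions, and Theorem \ref{thm:cells} can be read as a special case of the Pieri rule for flag manifolds \cite{Sot96}. From these sources we assume only the elementary facts in Section \ref{ss:nilhecke}.

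\section{Background and Notation}

\subsection{Affine symmetric group}
Let $k\ge1$ and $n=k+1$. Let $\widehat W$ be the group of bijections $w:\ZZ\to\ZZ$ with $w(j+n)=w(j)+n$ for all $j$. It contains the simple reflections $s_p$, which exchange $p$ and $p+1$, and the shift $\pi:j\mapsto j+1$. Subscripts are read modulo $n$. The $s_p$ generate the affine symmetric group $W$, and $\widehat W=\bigsqcup_{m\in\ZZ}\pi^mW$.

The \emph{translation} $t_j\in\widehat W$ adds $n$ to the integers congruent to $j$ and fixes the others. The $t_j$ commute, and $wt_jw^{-1}=t_{w(j)}$. For a set $J$ of residues, put $t_J=\prod_{j\in J}t_j$.

\subsection{Affine nilCoxeter algebra}
The ring $\bA$ has generators $\uu_p$ for $p\in\ZZ/n\ZZ$. They satisfy $\uu_p^2=0$ and the same braid and commutation relations as the $s_p$. A product of generators is denoted $\uu_w$ if its word is a reduced word for $w$, and it is zero if its word is not reduced. The $\uu_w$ with $w\in W$ form the standard basis.

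\subsection{Diagrams in a rectangle}\label{ss:diagrams}
Fix $c,r\ge1$ with $c+r=n$, and let $R=(c^r)$. The cell $(a,j)$ lies in row $a$ from the top and column $j$ from the left, and has \emph{content} $j-a$. The \emph{reading word} of a set of cells $\mathcal D$ lists its contents by rows from bottom to top, each row from right to left. Let $w_{\mathcal D}\in W$ and $\uu_{\mathcal D}\in\bA$ be the corresponding products of generators.

If one cell of $R$ is strictly southwest of another, their contents differ by at least $2$ and at most $n-2$, so their generators commute. Hence a subset of $R$ may equally be read by columns from right to left, each column from bottom to top. For the same reason, every partition $\lambda\subseteq R$ satisfies
\begin{equation}\label{eq:split}
w_{R/\lambda}\,w_\lambda=w_R,\qquad \uu_{R/\lambda}\,\uu_\lambda=\uu_R .
\end{equation}

Let $I_-=\{1-r,\dots,0\}$, $I_+=\{1,\dots,c\}$ and $I=I_-\cup I_+$. The reflections $s_{1-r},\dots,s_{c-1}$ generate the symmetric group $G$ of $I$. Let $P\subseteq G$ be the stabilizer of $I_-$. By the usual description of Grassmannian permutations, the $\binom nr$ elements $w_\lambda$ with $\lambda\subseteq R$ are the minimal length representatives of $G/P$, and $\ell(w_\lambda)=|\lambda|$. The longest of them, $w_R$, adds $c$ to the elements of $I_-$ and subtracts $r$ from those of $I_+$. Thus
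\begin{equation}\label{eq:translation}
\pi^rw_R=t_{I_-}.
\end{equation}

\subsection{Non-commutative $k$-Schur functions}
For $D\subsetneq\ZZ/n\ZZ$, let $\uu_D$ be the \emph{cyclically decreasing} product of the $\uu_p$ with $p\in D$: the letter $\uu_{p+1}$ stands to the left of $\uu_p$ whenever both occur. Put $\hh_m=\sum_{|D|=m}\uu_D$ for $0\le m\le k$, and $\hh_m=0$ for $m<0$. These elements commute \cite{Lam06}, and $\ncs_\nu$ is defined by substituting $\hh_m$ for $h_m$ in $\ks_\nu\in\ZZ[h_1,\dots,h_k]$.

If every hook length of $\nu$ is at most $k$, then $\ks_\nu$ is the Schur function $s_\nu$ \cite{LM07}. The Jacobi--Trudi formula therefore gives
\begin{equation}\label{eq:JT}
\ncs_\nu=\det\big(\hh_{\nu_a-a+b}\big)_{a,b=1}^r\qquad\text{for }\nu\subseteq R .
\end{equation}

\subsection{Affine nilHecke ring}\label{ss:nilhecke}
Let $S=\ZZ[x_1,\dots,x_n]$, with $x_{j+n}=x_j$, and let $K$ be its field of fractions. The twisted group ring $K\widehat W$ is the left $K$-vector space with basis $\widehat W$, multiplied by the rule $wx_j=x_{w(j)}w$. In particular, translations commute with $K$. The divided differences
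\[
\uu_p=\frac1{x_p-x_{p+1}}\,(1-s_p)
\]
satisfy the relations of $\bA$; see \cite{KK86} or \cite[Section 2.2]{LS11}. Expanding along a reduced word shows that $\uu_w$ is a nonzero multiple of $w$ plus a combination of shorter elements. So the $\pi^m\uu_w$ are linearly independent over $K$, and we regard $\bA$ as a subring of $K\widehat W$. For $w\in G$, induction on length gives the leading coefficient:
\begin{equation}\label{eq:lead}
\uu_w=\prod_{\substack{j<l\text{ in }I\\ w(j)>w(l)}}\frac{1}{x_{w(j)}-x_{w(l)}}\cdot w+(\text{shorter elements of }G).
\end{equation}
We have $\pi\uu_p=\uu_{p+1}\pi$ and
\begin{equation}\label{eq:comm}
\uu_px_p=x_{p+1}\uu_p+1,\qquad \uu_px_{p+1}=x_p\uu_p-1,
\end{equation}
while $\uu_p$ commutes with the other variables.

It follows that $\bH=\bigoplus_{m,w}S\,\pi^m\uu_w$ is a ring, with subring $\widehat\bA=\bigoplus_m\pi^m\bA$. Let $\phi:\bH\to\widehat\bA$ replace each coefficient in $S$ by its constant term. This map is right $\widehat\bA$-linear. It is not multiplicative, but
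\begin{equation}\label{eq:mult}
\phi(ZY)=\phi(Z)\,\phi(Y)\qquad\text{if $Y,Z\in\bH$ and $Z$ commutes with $S$.}
\end{equation}
Indeed, for $Y=fy$ with $f\in S$ and $y\in\widehat\bA$, both sides equal $f(0)\phi(Z)y$.

\section{Central elements}\label{sec:central}

For $J\subseteq\ZZ/n\ZZ$, let $x_J$ denote the variables indexed by $J$. For a symmetric polynomial $f$ in $r$ variables with integer coefficients, define
\[
Z_r(f)=\sum_{|J|=r}\frac{f(x_J)}{\Delta_J}\,t_J,
\qquad\text{where}\quad
\Delta_J=\prod_{j\in J,\ l\notin J}(x_j-x_l).
\]
This element commutes with $K$, and conjugation by $\widehat W$ permutes its terms. It is therefore central in $K\widehat W$. We compute it in two ways.

\begin{Lemma}\label{lem:det}
If $\mu$ is a partition with at most $r$ parts, then
\[
Z_r(s_\mu)=\det\big(Z_1(x^{\mu_a+r-a+b-1})\big)_{a,b=1}^r .
\]
\end{Lemma}

\begin{proof}
We work in the commutative ring $K[t_1,\dots,t_n]$. The $(a,b)$ entry is $\sum_{j=1}^n x_j^{\mu_a+r-a}\,(t_j/\Delta_{\{j\}})\,x_j^{b-1}$. By the Cauchy--Binet formula, the determinant is
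\[
\sum_{|J|=r}\det\big(x_j^{\mu_a+r-a}\big)_{a,\,j\in J}\;\det\big(x_j^{b-1}\big)_{j\in J,\,b}\;\frac{t_J}{\prod_{j\in J}\Delta_{\{j\}}} .
\]
The two minors are $s_\mu(x_J)\prod(x_j-x_l)$ and $\prod(x_l-x_j)$, with products over $j<l$ in $J$. The denominator is $\Delta_J$ times these same two products.
\end{proof}

\begin{Proposition}\label{prop:Z}
We have
\[
Z_r(f)=\sum_{\lambda\subseteq R}\uu_\lambda\,f(x_{I_-})\,\pi^r\,\uu_{R/\lambda}.
\]
In particular, $Z_r(f)\in\bH$.
\end{Proposition}

\begin{proof}
Consider the free left $KG$-module $M=\bigoplus_{|J|=r}KG\,t_J$, and let $\tau:M\to KG$ take the coefficient of $t_{I_-}$. Since $t_Jg=g\,t_{g^{-1}(J)}$ for $g\in G$, the module $M$ is stable under right multiplication by $KG$. For $v\in G$, equation \eqref{eq:translation} gives $\pi^rv=t_{I_-}w_R^{-1}v$. So $\pi^rv\in M$, and $\tau(\pi^rv)=0$ unless $v\in w_RP$. We claim that
\begin{equation}\label{eq:dual}
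\tau(\pi^r\uu_{R/\lambda}\,\uu_\mu)=\delta_{\lambda\mu}\,\Delta_{I_-}^{-1}
\qquad\text{for }\lambda,\mu\subseteq R.
\end{equation}

If $\mu=\lambda$, then $\uu_{R/\lambda}\uu_\mu=\uu_R$. As $w_R$ is the shortest element of $w_RP$, only the leading term in \eqref{eq:lead} contributes. The inversions of $w_R$ are the pairs in $I_-\times I_+$, so by \eqref{eq:translation} this term, multiplied on the left by $\pi^r$, is $\Delta_{I_-}^{-1}t_{I_-}$.

If $\mu\ne\lambda$, then $w_{R/\lambda}w_\mu\notin w_RP$ by \eqref{eq:split}. So $\uu_{R/\lambda}\uu_\mu$ is either zero or of the form $\uu_\nu\uu_g$ with $\nu\subsetneq R$ and $g\in P$. The latter is a combination of elements $vg'$ with $\ell(v)<|R|$ and $g'\in P$, and none of these lies in $w_RP$. This proves \eqref{eq:dual}.

By \eqref{eq:dual}, the $\binom nr$ elements $\pi^r\uu_{R/\lambda}$ are left linearly independent over $KG$. Comparing dimensions over $K$, we see that they are a basis of $M$. Write $Z_r(f)=\sum_\lambda Y_\lambda\pi^r\uu_{R/\lambda}$ with $Y_\lambda\in KG$. Since $Z_r(f)$ is central,
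\[
Y_\mu\,\Delta_{I_-}^{-1}=\tau\big(Z_r(f)\,\uu_\mu\big)=\tau\big(\uu_\mu\,Z_r(f)\big)=\uu_\mu\,f(x_{I_-})\,\Delta_{I_-}^{-1}.\qedhere
\]
\end{proof}

\section{Deleting cells}\label{sec:cells}

\subsection{Goal of Section \ref{sec:cells}}
Fix $\lambda\subseteq R$. To specialize Proposition \ref{prop:Z} we need to know $\phi(\uu_\lambda f(x_{I_-}))$. For $f=h_i$ the answer is as follows.

\begin{Theorem}\label{thm:cells}
For every $i\ge0$,
\[
\phi\big(\uu_\lambda\,h_i(x_{I_-})\big)=\sum_{\XX}\uu_{\lambda\setminus\XX},
\]
where $\XX$ runs over the sets of $i$ cells of $\lambda$ such that
\begin{description}
\item[C1] the cells of $\XX$ lie in distinct columns;
\item[C2] if $(a,j),(b,l)\in\XX$ with $a>b$ and $j<l$, then $(a,l)\notin\lambda$.
\end{description}
\end{Theorem}

This takes the place of the count of strong strips in \cite[Theorem 4.5]{BSS12b}. We first prove the formula with (C1) alone, and then check that the terms violating (C2) are zero.

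\subsection{One column at a time}\label{ss:columns}
Let $z$ be a central formal variable, and put $E(z)=\prod_{j\in I}(1-zx_j)$. Then
\[
\sum_{i\ge0}h_i(x_{I_-})z^i=E(z)^{-1}\prod_{j=1}^c(1-zx_j).
\]
The series $E(z)^{-1}$ is symmetric in all $n$ variables, so it commutes with $\uu_\lambda$, and it equals $1$ at $x=0$. Hence
\begin{equation}\label{eq:gf}
\sum_{i\ge0}\phi\big(\uu_\lambda h_i(x_{I_-})\big)z^i=\phi\Big(\uu_\lambda\prod_{j=1}^c(1-zx_j)\Big).
\end{equation}

Let $\lambda'$ be the conjugate of $\lambda$, and let $C_j=\uu_{j-\lambda'_j}\cdots\uu_{j-2}\uu_{j-1}$ be the word of column $j$, so that $\uu_\lambda=C_c\cdots C_1$. Let $\partial C_j$ be the sum of the words obtained by deleting one letter of $C_j$. An empty column has $C_j=1$ and $\partial C_j=0$. Repeated use of \eqref{eq:comm} gives
\[
C_j\,x_j=x_{j-\lambda'_j}\,C_j-\partial C_j .
\]
The variable $x_j$ commutes with $C_1,\dots,C_{j-1}$, whose letters lie in $[1-r,j-2]$. With factors ordered from $j=c$ on the left to $j=1$ on the right, we get
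\[
\uu_\lambda\prod_{j}(1-zx_j)=\prod_{j}C_j(1-zx_j)=\prod_{j}\Big((1-zx_{j-\lambda'_j})\,C_j+z\,\partial C_j\Big).
\]
The letters of $C_{j+1},\dots,C_c$ lie in $[j-\lambda'_j+1,c-1]$, so each commutes with $x_{j-\lambda'_j}$. Thus every $x_{j-\lambda'_j}$ in the last product can be moved to the far left, where $\phi$ sends it to zero. Therefore \eqref{eq:gf} equals
\begin{equation}\label{eq:product}
(C_c+z\,\partial C_c)\cdots(C_1+z\,\partial C_1)=\sum_{\XX\text{ satisfying (C1)}}z^{|\XX|}\,\uu_{\lambda\setminus\XX}.
\end{equation}

\subsection{Vanishing terms}
The following lemma completes the proof of Theorem \ref{thm:cells}. A similar statement is proved by another method in \cite[Lemma 4.14]{BSS12b}.

\begin{Lemma}\label{lem:zero}
Suppose that the cells of $\XX\subseteq\lambda$ lie in distinct columns, or that they lie in distinct rows. If $\XX$ violates \textup{(C2)}, then $\uu_{\lambda\setminus\XX}=0$.
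\end{Lemma}

\begin{proof}
Choose a violating pair $(a,j),(b,l)$ for which the rectangle $[b,a]\times[j,l]\subseteq\lambda$ is smallest. The other two corners, $(b,j)$ and $(a,l)$, are not in $\XX$ by hypothesis. Every remaining cell of the rectangle is strictly northeast of $(a,j)$ or strictly southwest of $(b,l)$, so by minimality it is not in $\XX$ either.

Draw the wiring diagram of the reading word of $\lambda\setminus\XX$ on the cells of $\lambda$. In a cell of content $p$, the west and south edges carry position $p$, and the north and east edges carry position $p+1$. A cell outside $\XX$ is a crossing, and a cell of $\XX$ joins west to south and north to east.
\[
\begin{tikzpicture}[scale=0.5]
\fill[gray!35] (0,0) rectangle (1,1);
\fill[gray!35] (3,2) rectangle (4,3);
\draw[gray] (0,0) grid (4,3);
\draw[thick,->,rounded corners] (-0.5,2.5)--(3.5,2.5)--(3.5,-0.6);
\draw[thick,dashed,->,rounded corners] (0.5,3.5)--(0.5,0.5)--(4.6,0.5);
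\end{tikzpicture}
\]
The two wires that cross at $(b,j)$ turn at $(b,l)$ and $(a,j)$, and cross again at $(a,l)$. So the word is not reduced.
\end{proof}

\subsection{The formula for $e_i$}
Reading by rows gives a companion statement.

\begin{Theorem}\label{thm:cells-e}
For every $i\ge0$ we have $\phi(\uu_\lambda\,e_i(x_{I_-}))=\sum_\XX\uu_{\lambda\setminus\XX}$, where $\XX$ runs over the sets of $i$ cells of $\lambda$ that lie in distinct rows and satisfy \textup{(C2)}.
\end{Theorem}

\begin{proof}
Write $\uu_\lambda=L_r\cdots L_1$, where $L_a=\uu_{\lambda_a-a}\cdots\uu_{1-a}$ is the word of row $a$. By \eqref{eq:comm}, $L_ax_{1-a}=x_{\lambda_a-a+1}L_a+\partial L_a$. The variable $x_{1-a}$ commutes with the letters of the rows above row $a$, and $x_{\lambda_a-a+1}$ with those of the rows below it. As in Section \ref{ss:columns},
\[
\phi\Big(\uu_\lambda\prod_{a=1}^r(1+zx_{1-a})\Big)=(L_r+z\,\partial L_r)\cdots(L_1+z\,\partial L_1).
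\]
Take the coefficient of $z^i$ and apply Lemma \ref{lem:zero}.
\end{proof}

\section{Expansions of non-commutative $k$-Schur functions}\label{sec:exp}

For $\lambda\subseteq R$, let $R\cup\lambda$ be the partition obtained by placing $\lambda$ under $R$. The skew shape $R\cup\lambda/\lambda$ consists of $R/\lambda$ and a copy of $\lambda$ moved down $r$ rows. For $\XX\subseteq\lambda$, let $\XX^{\downarrow}$ be the corresponding set of cells in this copy. Moving down $r$ rows lowers contents by $r$, so
\begin{equation}\label{eq:shift}
\uu_{\lambda\setminus\XX}\,\pi^r\,\uu_{R/\lambda}=\pi^r\,\uu_{(R\cup\lambda/\lambda)\setminus\XX^\downarrow}.
\end{equation}

We can now prove the main theorem of \cite{BSS12b}. (Its degenerate case $c=0$ reads $1=1$.)

\begin{Theorem}[{\cite[Theorem 5.4]{BSS12b}}]\label{thm:main}
Let $R=(c^{k+1-c})$ with $1\le c\le k$, and let $0\le i\le c$. Then
\[
\ncs_{(c^{k-c},\,c-i)}=\sum_{\lambda\subseteq R}\ \sum_{\XX}\uu_{(R\cup\lambda/\lambda)\setminus\XX^\downarrow},
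\]
where $\XX$ runs over the sets of $i$ cells of $\lambda$ that satisfy \textup{(C1)} and \textup{(C2)}.
\end{Theorem}

\begin{proof}
Denote the right side by $F_{r,i}$; it makes sense for all $1\le r\le k$ and $i\ge0$. Proposition \ref{prop:Z}, Theorem \ref{thm:cells} and \eqref{eq:shift} give
\begin{equation}\label{eq:F}
\phi\big(Z_r(h_i)\big)=\pi^rF_{r,i}.
\end{equation}

First let $r=1$, and represent residues by $-1,0,\dots,k-1$. Here $\lambda=(p)$ with $0\le p\le k$, and
\[
\uu_{R\cup\lambda/\lambda}=(\uu_{p-2}\cdots\uu_{-1})(\uu_{k-1}\cdots\uu_p)
\]
is the cyclically decreasing word that omits only $p-1$. Conditions (C1) and (C2) are vacuous, so the terms of $F_{1,m}$ arise by deleting any $m$ letters from the first bracket. For given $p$, this produces once each $\uu_D$ such that $|D|=k-m$ and $p-1$ is the largest residue missing from $D$. Summing over $p$ gives $F_{1,m}=\hh_{k-m}$, both sides being zero when $m>k$. By \eqref{eq:F},
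\[
\phi\big(Z_1(x^m)\big)=\pi\,\hh_{k-m}\qquad\text{for all }m\ge0 .
\]

Now let $r$ be arbitrary, let $\mu\subseteq R$, and put $\mu^\vee=(c-\mu_r,\dots,c-\mu_1)$. The entries of the determinant in Lemma \ref{lem:det} are central elements of $\bH$, so by \eqref{eq:mult} we may apply $\phi$ entry by entry. Since $\pi$ commutes with each $\hh_m$, we obtain
\begin{equation}\label{eq:general}
\phi\big(Z_r(s_\mu)\big)=\pi^r\det\big(\hh_{c-\mu_a+a-b}\big)_{a,b=1}^r=\pi^r\,\ncs_{\mu^\vee}.
\end{equation}
The second equality is \eqref{eq:JT} with the order of both rows and columns reversed. Take $\mu=(i)$ and compare with \eqref{eq:F}.
\end{proof}

The case $i=0$ is the rectangle formula of \cite{BBTZ11}, and the case $i=1$ is the formula of \cite{BSS11}.

\begin{Example}
Let $k=3$, $R=(2,2)$ and $i=2$. The partitions that contribute are $\lambda=(2)$, $(2,1)$ and $(2,2)$. Deleting one letter from each column of the lower copy, as in \eqref{eq:product}, gives
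\[
\uu_0\uu_3+(\uu_1+\uu_2)\,\uu_0+(\uu_2+\uu_3)(\uu_1+\uu_2).
\]
The term $\uu_2\uu_2=0$ comes from the only set that violates (C2). The other six terms are the cyclically decreasing elements of length two, whose sum is $\hh_2=\mathfrak s^{(3)}_{(2)}$.
\end{Example}

The same argument removes cells from the last column of $R$. The result is \cite[Theorem 5.6]{BSS12b}, where the two exponents in the indexing partition are printed in the opposite order.

\begin{Theorem}\label{thm:column}
Let $0\le i\le r$. Then
\[
\ncs_{(c^{r-i},\,(c-1)^i)}=\sum_{\lambda\subseteq R}\ \sum_{\XX}\uu_{(R\cup\lambda/\lambda)\setminus\XX^\downarrow},
\]
where $\XX$ runs over the sets of $i$ cells of $\lambda$ that lie in distinct rows and satisfy \textup{(C2)}.
\end{Theorem}

\begin{proof}
Take $\mu=(1^i)$ in \eqref{eq:general}, and expand $\phi(Z_r(e_i))$ by Proposition \ref{prop:Z}, Theorem \ref{thm:cells-e} and \eqref{eq:shift}.
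\end{proof}

\begin{Example}
Again let $k=3$, $R=(2,2)$ and $i=2$. Now $\lambda=(1,1)$, $(2,1)$ and $(2,2)$ contribute, and deleting one letter from each row of the lower copy gives
\[
\mathfrak s^{(3)}_{(1,1)}=\uu_0\uu_1+(\uu_2+\uu_3)\,\uu_0+(\uu_1+\uu_2)(\uu_2+\uu_3).
\]
The six nonzero terms are the cyclically increasing elements of length two.
\end{Example}

\end{document}
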